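\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{proposition}[lemma]{PROPOSITION}
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{remarks}[lemma]{REMARKS}
\newtheorem{assumption}[lemma]{ASSUMPTION}

\newcommand{\nat}{\mathbb N}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\tH}{\tilde{\mathcal H}^+}
\newcommand{\g}{\gamma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\kap}{\operatorname{cap}}
\newcommand{\kapo}{\operatorname{cap}^\ast}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of Wiener's test\\ and the Liouville property for Hunt processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a balayage space on which the constant $1$ is harmonic and whose Green function is comparable to a decreasing function of a metric, doubling at large distances. For relatively compact balls, W.~Hansen proved that positive harmonic functions are constant and that Wiener's test at infinity characterizes the sets which the associated Hunt process cannot avoid.

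We derive both theorems from the description of reduced functions on open sets as suprema of Green potentials. The main simplification concerns the sufficiency of Wiener's condition, which is obtained from a single finite sum of test measures, without the Liouville property and without equilibrium measures. As a by-product, the test remains valid if balls are not relatively compact.
\end{abstract}

\section{Preliminaries and main results}

Throughout, $(X,\W)$ is a balayage space in the sense of \cite{BH} with $1\in\W$. Thus $X$ is locally compact with countable base, and $\W$ is a convex cone of lower semicontinuous functions $X\to[0,\infty]$, stable under increasing limits of sequences. It is the cone of excessive functions of a Hunt process. We work in the framework of~\cite{H}, which we now recall.

Reduced functions and reduced measures are given by
\[
R_f:=\inf\{v\in\W\colon v\ge f\},\qquad R_u^A:=R_{1_Au},\qquad
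\ve_x^A(u):=\int u\,d\ve_x^A=R_u^A(x),
\]
where $f\colon X\to[0,\infty]$, $A\subset X$, $u\in\W$ and $x\in X$. A set $A$ is \emph{unavoidable} if $R_1^A=1$, that is, if every $w\in\W$ with $w\ge1$ on $A$ satisfies $w\ge 1$ on $X$. If not, it is \emph{avoidable}. For a Borel set $A$, the number $R_1^A(x)$ is the probability that the process started at $x$ ever visits $A$.

We write $\V_x$ for the family of relatively compact open neighborhoods of $x$. Given an open set $U$, a Borel function $h\colon X\to[0,\infty]$ belongs to $\tH(U)$ if
\[
\ve_x^{V^c}(h)=h(x)\qquad\text{for all $x\in U$ and $V\in\V_x$ with $\overline V\subset U$}.
\]
It is \emph{harmonic on $U$} if it is also real and continuous on $U$. A \emph{potential} is a function $p\in\W$ such that $R_p^{V^c}$ is real and continuous on $V$, for every relatively compact open set $V$, and
\begin{equation}\label{pot}
\inf\nolimits_{V\in\V_x}R_p^{V^c}(x)=0,\qquad x\in X.
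\end{equation}
Finally, $\M(U)$ is the set of positive Radon measures $\mu$ on $X$ with $\mu(X\setminus U)=0$, and $\|\mu\|:=\mu(X)$.

\begin{assumption}\label{ass-1}
The constant $1$ is harmonic on $X$. The topology of $X$ is given by a metric $\rho$, and $G\colon X\times X\to(0,\infty]$ is a Borel function with these properties:
\begin{itemize}
\item[\rm(i)] Each $G(\cdot,y)$, $y\in X$, is a potential, harmonic on $X\setminus\{y\}$.
\item[\rm(ii)] Each potential has the form $G\mu:=\int G(\cdot,y)\,d\mu(y)$ with a measure $\mu$ on $X$.
\item[\rm(iii)] $c\inv g\circ\rho\le G\le c\,g\circ\rho$, where $c\ge1$ and $g\colon[0,\infty)\to(0,\infty]$ is decreasing.
\end{itemize}
\end{assumption}

In particular, $\ve_x^{V^c}$ is a probability measure for $V\in\V_x$, and $X$ is not compact. We shall quote only the following four general facts. They serve as background in \cite{H} as well, and none of them involves $\rho$, $g$ or capacities.

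\begin{itemize}
\item[(F1)] A lower semicontinuous $u\ge0$ belongs to $\W$ if $\ve_x^{V^c}(u)\le u(x)$ for all $x\in X$ and $V\in\V_x$ (see \cite[II.5.5]{BH}).
\item[(F2)] If $V$ is open and relatively compact and $f\ge0$ is Borel, then $x\mapsto\ve_x^{V^c}(f)$ is lower semicontinuous on $V$ (see \cite[III.3.4]{BH}).
\item[(F3)] If $\vp\ge0$ is real and continuous with compact support, then $R_\vp$ is a continuous real potential, harmonic outside $\supp\vp$ (see \cite[III.2.4, III.5.6]{BH}).
\item[(F4)] If a potential $G\mu$ is harmonic on an open set $U$, then $\mu(U)=0$ (see \cite[Lemma~2.1 and Proposition~5.2]{HN-rep}).
\end{itemize}

By (F1) and (F2), $\tH(X)\subset\W$. Since $1$ is harmonic, (F1) also gives
\begin{equation}\label{subtract}
w-a\in\W,\qquad\text{whenever $w\in\W$, $a\in[0,\infty)$ and $w\ge a$}.
\end{equation}

Our only tool is a formula of classical type. One half of it is the domination principle, and the other half is the approximation used in the proof of \cite[Proposition~2.1]{H}. We prove both.

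\begin{proposition}\label{dual}
For every open set $U$ and every $w\in\W$, we have $R_w^U\in\W$ and
\begin{equation}\label{sup}
R_w^U=\sup\{G\mu\colon \mu\in\M(U),\ G\mu\le w\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $y\in U$ and $p:=G(\cdot,y)$. Let $L\subset U$ be a compact neighborhood of~$y$. If $x\notin U$ and $V\in\V_x$, then $V\setminus L\in\V_x$, and the closure of $V\setminus L$ does not contain~$y$. So, by (i),
\[
p(x)=R_p^{L\cup V^c}(x)\le R_p^U(x)+R_p^{V^c}(x).
\]
By (\ref{pot}), $p\le R_p^U$ outside $U$. On $U$ this is trivial, and $R_p^U\le p$. Therefore
\begin{equation}\label{pole}
R_{G(\cdot,y)}^U=G(\cdot,y),\qquad y\in U.
\end{equation}
If $\mu\in\M(U)$ and $G\mu\le w$, then (\ref{pole}) and Tonelli's theorem yield
\[
G\mu(x)=\ve_x^U(G\mu)\le\ve_x^U(w)=R_w^U(x),\qquad x\in X.
\]

For the converse, take continuous real functions $\vp_n\ge0$ with compact support in $U$ which increase to $1_Uw$. By (F3), (ii) and (F4), $R_{\vp_n}=G\mu_n$ with $\mu_n(X\setminus U)=0$. These are Radon measures, by (iii), since $R_{\vp_n}$ is real. The sequence $(G\mu_n)$ is increasing, and $\vp_n\le G\mu_n\le R_w^U\le w$. Its limit lies in $\W$ and majorizes $1_Uw$, so it equals $R_w^U$.
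\end{proof}

Let $B(x,r):=\{y\in X\colon\rho(x,y)<r\}$. The capacity of an open set $U$ and the outer capacity of an arbitrary set $A$ are
\[
\kap U:=\sup\{\|\mu\|\colon\mu\in\M(U),\ G\mu\le1\},\quad
\kapo A:=\inf\{\kap U\colon U\supset A\text{ open}\}.
\]
For $x\in X$ and $r>0$,
\begin{equation}\label{finite}
g(r)<\infty\qquad\text{and}\qquad \kap B(x,r)\le c/g(r)<\infty.
\end{equation}
Indeed, $g(r)=\infty$ would imply $G(\cdot,x)=\infty$ on $B(x,r)$, hence $G(\cdot,x)\le G(\cdot,x)/2$ on $X$, by (\ref{pole}). This is impossible, since $0<G(\cdot,x)<\infty$ outside $\{x\}$. The second estimate holds because $G\mu(x)\ge c\inv g(r)\|\mu\|$ for $\mu\in\M(B(x,r))$.

\begin{assumption}\label{ass-2}
The function $g$ is doubling at large distances:
\begin{itemize}
\item[\rm(iv)] For some $c_D\ge1$ and $R_0\in[0,\infty)$, $g(r/2)\le c_Dg(r)$ whenever $r>R_0$.
\end{itemize}
\end{assumption}

Under Assumptions \ref{ass-1} and \ref{ass-2} we shall prove the two main theorems of \cite{H} (Theorems~1.11 and~1.12 there). In \cite{H}, relative compactness of balls is assumed for both.

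\begin{theorem}[Liouville property]\label{liouville}
If all balls are relatively compact, then $\tH(X)$ consists of constant functions.
\end{theorem}

\begin{theorem}[Wiener's test]\label{wiener}
Let $x_0\in X$, $R>0$, $\g>1$ and $r_n:=\g^nR$, $n\in\mathbb Z$. Given $A\subset X$, let $A_n:=\{z\in A\colon r_n\le\rho(x_0,z)<r_{n+1}\}$. The set $A$ is unavoidable if and only if
\begin{equation}\label{test}
\sum\nolimits_{n\in\nat}g(r_n)\kapo A_n=\infty.
\end{equation}
\end{theorem}

\begin{remarks}{\rm
1. The difficult implication is that (\ref{test}) makes $A$ unavoidable. Hansen's proof, modelled on \cite[V.4.15, V.4.17]{BH}, is the only one we know in this generality. It first obtains the Liouville property from a Harnack inequality, in order to see that $R_1^V$ is a potential for an avoidable neighborhood $V$ of $A$. It then sorts the shells into well separated families, decomposes the equilibrium measure of each (unbounded) family, and deduces that $\sum R_1^{A_n}<\infty$. A further lemma, comparing capacities with masses of equilibrium measures, leads back to (\ref{test}).

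We go in the opposite direction. The definition of capacity supplies measures on the shells, and we add up finitely many of them (Proposition~\ref{key}). This replaces all the steps just listed. What we retain from \cite[Theorem~3.2]{H} is the observation that the potential of a distant shell is at most a constant times its value at the center.

2. For Markov chains, Lamperti \cite{L} proved Wiener's test by a Borel--Cantelli lemma for dependent events (see also \cite{KS} and \cite[Section~3]{BPP}). Proposition~\ref{key} may be viewed as an analytic counterpart of that second moment method, with a pointwise bound for one potential in place of estimates for joint hitting probabilities. Wiener's iteration over nested balls, of which \cite{K} gives a short account, uses Green functions of balls and the local character of the Laplacian, neither of which is provided by our assumptions. For parabolic equations, finite Wiener sums are bounded by a single reduced function in \cite[Lemma~4.1]{JKL}.
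}\end{remarks}

\section{Liouville property}

The idea, to represent $h$ by masses which are far away, is that of \cite[Section~2]{H}. With (\ref{sup}) at hand, it takes a few lines.

\begin{proof}[Proof of Theorem \ref{liouville}]
Let $h\in\tH(X)$, $h\not\equiv\infty$. Subtracting a constant, we may suppose that $\inf h=0$. We recall that $h\in\W$. Given $x,y\in X$, let $r>\max\{R_0,2\rho(x,y)\}$ and $U:=\{z\in X\colon\rho(x,z)>r\}$. For $z\in U$, we have $\rho(y,z)\ge\rho(x,z)/2$, hence $G(y,z)\le c^2c_DG(x,z)$, by (iii) and (iv). Moreover, $V:=B(x,2r)\in\V_y$ and $V^c\subset U$. So, by (\ref{sup}),
\[
h(y)=R_h^{V^c}(y)\le R_h^U(y)\le c^2c_DR_h^U(x)\le c^2c_Dh(x).
\]
Taking the infimum over $x$, we get $h(y)=0$.
\end{proof}

\section{Proof of Wiener's test}

We use the notation of Theorem \ref{wiener} and put
\[
|x|:=\rho(x_0,x),\qquad T_n:=\{z\in X\colon r_{n-1}<|z|<r_{n+1}\}.
\]
Then $T_n$ is an open neighborhood of $A_n$. By (\ref{finite}), every term of the series (\ref{test}) is finite. The doubling property enters through the following estimates.

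\begin{lemma}\label{shell}
There are $K\ge1$ and $n_0\in\nat$ such that, for all $n\ge n_0$, $\mu\in\M(T_n)$ and $x\in X$,
\begin{align}
G\mu(x)&\ge K\inv g(r_n)\|\mu\|,&&\text{if }|x|\le r_n,\label{lower}\\
G\mu(x)&\le K g(r_n)\|\mu\|,&&\text{unless }r_{n-2}<|x|<r_{n+2}.\label{upper}
\end{align}
\end{lemma}

\begin{proof}
Choose $k\in\nat$ with $2^k\ge\g^2/(\g-1)$, so that $2^k>1+\g$ as well. Let $z\in T_n$. In the first case, $\rho(x,z)\le(1+\g)r_n\le2^kr_n$. In the second, $\rho(x,z)\ge r_{n-1}-r_{n-2}\ge2^{-k}r_n$. By (iii) and (iv), we may take $K:=c\,c_D^k$ and any $n_0$ with $2^{-k}r_{n_0}>R_0$.
\end{proof}

Necessity follows from the usual subadditivity argument (cf.\ \cite[Proposition~3.1]{H} and \cite[Lemma~2.2]{HN-unav}).

\begin{proposition}\label{nec}
If the series in {\rm(\ref{test})} converges, then $A$ is avoidable.
\end{proposition}

\begin{proof}
Choose open sets $U_n$ with $A_n\subset U_n\subset T_n$ and $\sum_{n\in\nat}g(r_n)\kap U_n<\infty$. By (\ref{sup}) and (\ref{upper}),
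\[
R_1^{U_n}(x_0)\le Kg(r_n)\kap U_n,\qquad n\ge n_0.
\]
So, for large $N$, the function $v:=\sum_{n\ge N}R_1^{U_n}\in\W$ satisfies $v(x_0)<1$. We have $v\ge1$ on $A\setminus B(x_0,r_N)$, and the potential $p:=c\,G(\cdot,x_0)/g(r_N)$ is at least $1$ on $B(x_0,r_N)$. If $A$ were unavoidable, we would have $v+p\ge1$ on $X$, and hence
\[
1\le\ve_{x_0}^{V^c}(v+p)\le v(x_0)+R_p^{V^c}(x_0)\qquad\text{for every }V\in\V_{x_0}.
\]
This contradicts (\ref{pot}).
\end{proof}

Here is the main step.

\begin{proposition}\label{key}
If {\rm(\ref{test})} holds and $U$ is an open set containing $A$, then
\[
R_1^U\ge\frac1{K(K+4)}\quad\text{on }X.
\]
\end{proposition}

\begin{proof}
Fix $x\in X$ and $N\ge n_0$ with $|x|\le r_N$. Since $A_n\subset U\cap T_n$, the series $\sum_{n\ge N}g(r_n)\kap(U\cap T_n)$ diverges. By the definition of capacity, there are finitely many measures $\mu_n\in\M(U\cap T_n)$, $N\le n\le M$, such that
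\[
G\mu_n\le1\qquad\text{and}\qquad\sum\nolimits_{n=N}^M g(r_n)\|\mu_n\|=1
\]
(first make the sum at least $1$, then divide all the measures by it). Let $\mu:=\sum_{n=N}^M\mu_n$. By (\ref{lower}),
\[
G\mu(x)\ge K\inv.
\]
For any $y\in X$, at most four indices $n$ satisfy $r_{n-2}<|y|<r_{n+2}$. Using $G\mu_n(y)\le1$ for these and (\ref{upper}) for the others, we obtain
\[
G\mu\le4+K\quad\text{on }X.
\]
Thus $\mu/(K+4)$ is admissible in (\ref{sup}) for $w=1$, and $R_1^U(x)\ge K\inv/(K+4)$.
\end{proof}

It remains to subtract an infimum. This is the zero-one law of Hansen and Netuka \cite[Proposition~2.3]{HN-unav}, in the form we need.

\begin{proof}[Proof of Theorem \ref{wiener}]
In view of Proposition \ref{nec}, we only have to show that (\ref{test}) makes $A$ unavoidable. Suppose that (\ref{test}) holds and that some $w\in\W$ satisfies $w\ge1$ on $A$ and $a:=\inf w<1$. By (\ref{subtract}),
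\[
u:=2(w-a)/(1-a)\in\W.
\]
The set $U:=\{u>1\}$ is open and contains $A$, and $R_1^U\le u$. Since $\inf u=0$, this contradicts Proposition \ref{key}.
\end{proof}

\begin{remarks}{\rm
1. The proof of sufficiency uses only the first half of the proof of Proposition~\ref{dual}. It therefore needs neither the representation (ii) nor (F2)--(F4).

2. Theorem \ref{wiener} covers spaces where the conclusion of Theorem \ref{liouville} fails. Classical potential theory on $\mathbb R^3\setminus\{0\}$, with the Euclidean metric and $G(x,y)=\|x-y\|\inv$, satisfies Assumptions \ref{ass-1} and \ref{ass-2}, although $x\mapsto\|x\|\inv$ is positive and harmonic there.
}\end{remarks}

\end{document}
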